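\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{trans}{Transformation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Double Sums Suffice for Modular Identities\\ of the Rogers-Ramanujan Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
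Every modular function on a congruence subgroup, with poles only at the cusps, is shown to be a finite linear combination of double sums of the Rogers-Ramanujan type. The summands have Gaussian decay and contain eight rising $q$-factorials, whatever the level. They come from two classical identities, each with one free parameter. The parameter is necessary: no finite list of modular identities, Slater's included, generates all modular functions. One fixed finite list does suffice for all the groups $\Gamma_0(N)$.
\end{abstract}

\section{Introduction}
\subsection{Overview}
The best known infinite family containing the Rogers-Ramanujan identities is the following~\cite{And74}.

\begin{thm}[The Andrews-Gordon Identities]
For $k\geq 2$ and $1\leq i\leq k$,
\begin{equation}\label{AG}
\sum_{n_1\geq\dots\geq n_{k-1}\geq0}
\frac{q^{n_1^2+\dots+n_{k-1}^2+n_i+\dots+n_{k-1}}}
{(q;q)_{n_1-n_2}\cdots(q;q)_{n_{k-2}-n_{k-1}}(q;q)_{n_{k-1}}}
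=\frac{(q^i,q^{2k+1-i},q^{2k+1};q^{2k+1})_\infty}{(q;q)_\infty},
\end{equation}
where $(a;q)_n=\prod_{m=0}^{n-1}(1-aq^m)$ and $(a_1,\dots,a_r;q)_n=(a_1;q)_n\cdots(a_r;q)_n$.
\end{thm}

Bailey~\cite{Bai} and Slater~\cite{Sla} confined themselves to single sums. Sills~\cite{Sil} placed Bailey's examples in one multiparameter Bailey pair and found that many more products become accessible with a second index of summation. He suggested that further multiparameter pairs might explain the rest of Slater's list and lead beyond it.

In the known general families, such as \eqref{AG} and its analogs of higher rank~\cite{ASW,GOW}, the number of indices grows with the modulus or the rank. Up to a power of $q$, and sometimes a power of $(q;q)_\infty$, the products in these families are modular functions. Two questions therefore arise. How many indices of summation are needed to reach \emph{all} modular functions? And can a finite list of identities account for all of them?

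I answer the second question, and show that if finite linear combinations are allowed, the answer to the first is at most two. The building blocks are
\begin{align}
B(z;q)&:=\sum_{n\geq0}\frac{(-1)^nq^{n^2}(zq,q/z;q^2)_n}{(-q;q^2)_n(q^4;q^4)_n},\label{Bdef}\\
C(z;q)&:=\sum_{n\geq0}\frac{q^{n(n+1)/2}(z;q)_{n+1}(q/z;q)_n}{(q;q)_n(q;q^2)_{n+1}}.\label{Cdef}
\end{align}
Write $e(x)=e^{2\pi ix}$ and $q^c=e(c\tau)$, with $\tau$ in the upper half-plane. A \emph{monomial} is an expression $e(s)q^r$ with $r,s\in\Q$; it is a \emph{base} if $r>0$. A \emph{modular function} will always mean a holomorphic function of $\tau$ that is invariant under some principal congruence subgroup $\Gamma(N)$ and meromorphic at the cusps.

\begin{thm}\label{main}
Every modular function $f$ is a finite linear combination, with constant coefficients, of double sums
\begin{equation}\label{double}
q^c\,A(z;x)\,A'(w;y),
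\end{equation}
where $A,A'\in\{B,C\}$, $c\in\Q$, $z$ and $w$ are monomials, and $x$ and $y$ are bases. If the Fourier coefficients of $f$ are cyclotomic numbers, the constants may be chosen cyclotomic.
\end{thm}

For instance, when $A=A'=B$ the series \eqref{double} is
\[
q^c\sum_{n,r\geq0}
\frac{(-1)^{n+r}x^{n^2}y^{r^2}(zx,x/z;x^2)_n(wy,y/w;y^2)_r}
{(-x;x^2)_n(x^4;x^4)_n(-y;y^2)_r(y^4;y^4)_r}.
\]
Any infinite product can be telescoped into a series, but that series converges only geometrically, and the length of its summand grows with the product. Here the decay is Gaussian and the shape of the summand is fixed.

Calegari, Dimitrov and Tang~\cite{CDT} proved that a modular form on a subgroup of finite index in $\SL$, with integer Fourier coefficients, is modular on a congruence subgroup. Hence Theorem~\ref{main} has the following consequence.

\begin{cor}
Let $F(q)$ be a $q$-hypergeometric multisum with integer coefficients and any number of indices, holomorphic for $|q|<1$. Suppose that $q^cF(q)$, with $c\in\Q$, is invariant under a subgroup of finite index in $\SL$ and meromorphic at the cusps. Then $F$ is a finite linear combination of double sums \eqref{double}.
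\end{cor}

This applies to the series of~\cite{GOW} in every rank and level, and to every modular Nahm sum~\cite{Zag}.

For the second question, call $f(r\tau+s)$ a \emph{translate} of $f$ when $r,s\in\Q$ and $r>0$. This is the substitution of a base for $q$. Let $j$ be the modular invariant. For an odd prime $p=2k+1\geq5$, let $R_{p,i}$ be the series \eqref{AG} multiplied by $q^{(p-2i)^2/8p-1/24}$.

\begin{thm}\label{lists}
\begin{enumerate}
\item[(a)] Every modular function invariant under a group $\Gamma_0(N)$ is a linear combination of $1$, translates of $j$, and products of two translates of $j$. For such functions, both factors in \eqref{double} may be taken to be translates of members of one finite list of series, which does not depend on $N$.
\item[(b)] Let $p\equiv1\pmod4$ be prime, and let $\mathcal F$ be a set of modular functions, each invariant under some $\Gamma(N)$ with $p\nmid N$. Then $R_{p,i}$ is not a rational function of translates of members of $\mathcal F$. In particular, the translates of a finite set never generate all modular functions.
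\end{enumerate}
\end{thm}

No modulus in Slater's list has a prime factor larger than $7$. So the Andrews-Gordon functions modulo $13$ cannot be built from the modular functions on that list by changes of base and rational operations.

Most work on the overlap between $q$-hypergeometric and modular functions runs in the opposite direction, and asks which sums of a given shape are modular; see~\cite{Zag} and the recent classification in rank two~\cite{HB}. The closest relatives of Theorem~\ref{main} that I know are spanning theorems for modular forms. Borisov and Gunnells~\cite{BG} and Raum and Xia~\cite{RX} express holomorphic forms through products of two Eisenstein series. These results suggested looking for a quadratic statement, but they do not reach functions with poles, and their proofs rely on special values of $L$-functions. Rouse and Webb~\cite{RW} span certain spaces of weakly holomorphic forms by eta-quotients, with no uniform bound on the number of eta factors. I know of no earlier bound on the number of summations that is independent of both the level and the order of the poles.

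The classical facts needed are collected in \S\ref{background}. In \S\ref{space}, I construct from \eqref{Bdef} and \eqref{Cdef} a space $\cV$ of single sums that is stable under $\mathrm{GL}_2^+(\Q)$. In \S\ref{cons}, I show that products of two members of $\cV$ span a subspace of finite codimension at each level. Hecke operators remove the remaining defect in \S\ref{proofs}, where both theorems are proved. Open questions are in \S\ref{conc}.

\subsection{Background}\label{background}
Andrews~\cite{And73} found the following $q$-analogs of Bailey's theorem and of Gauss's second theorem; see also~\cite[(II.10), (II.11)]{GR}:
\begin{align*}
\sum_{n\geq0}\frac{(a,q/a;q)_n\,q^{n(n-1)/2}b^n}{(q^2;q^2)_n(b;q)_n}
&=\frac{(ab,bq/a;q^2)_\infty}{(b;q)_\infty},\\
\sum_{n\geq0}\frac{(a,b;q)_n\,q^{n(n+1)/2}}{(q;q)_n(abq;q^2)_n}
&=\frac{(aq,bq;q^2)_\infty}{(q,abq;q^2)_\infty}.
\end{align*}
In the first, replace $(q,a,b)$ by $(q^2,zq,-q)$. In the second, put $a=zq$ and $b=q/z$, and multiply by $(1-z)/(1-q)$. Jacobi's triple product identity then gives
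\begin{equation}\label{BC}
B(z;q)=\frac{\sum_{k\in\Z}z^kq^{2k^2}}{\sum_{k\geq0}q^{k(k+1)/2}},
\qquad
C(z;q)=\frac{\sum_{k\in\Z}(-z)^kq^{k^2-k}}{\sum_{k\in\Z}(-1)^kq^{k^2}}.
\end{equation}

Let $\cM$ be the ring of all modular functions, and $\cM_N$ the subring invariant under $\Gamma(N)$. The group $G=\mathrm{GL}_2^+(\Q)$ acts on $\cM$ by $f\mapsto f\circ g$. Every $g\in G$ factors as
\begin{equation}\label{factor}
g=\gamma' g',\qquad \gamma'\in\SL,\quad g'\tau=r\tau+s\quad(r,s\in\Q,\ r>0).
\end{equation}
So the translates of the members of an $\SL$-stable space span a $G$-stable space.

The least exponent in the $q$-expansion of $f$ is denoted by $\ord f$. The entries of a matrix $\gamma$ are always called $\mat abcd$. For $N\geq3$, the group $\Gamma(N)$ acts freely on the upper half-plane, and $\cM_N$ is the coordinate ring of the smooth affine curve $Y(N)$. It is a finitely generated $\C[j]$-module. Every cusp has width $N$, and $\gamma\infty$ is equivalent to $\infty$ exactly when $(a,c)\equiv\pm(1,0)\pmod N$.

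For $u,v\in\Q$ with $v>0$, put
\[
\theta_{u,v}(\tau)=\sum_{m\in u+v\Z}q^{m^2}.
\]

\begin{trans}[Shimura {\cite[Proposition 2.1]{Shi}}]
Let $h\in\Z$, let $D$ and $t$ be positive integers, and let $\gamma\in\Gamma_0(4tD^2)$. Then
\begin{equation}\label{shimura}
\theta_{h,D}(t\gamma\tau)=\chi_t(d)\,J(\gamma,\tau)\,\theta_{ah,D}(t\tau),
\end{equation}
where $J(\gamma,\tau)=\theta_{0,1}(\gamma\tau)/\theta_{0,1}(\tau)$ and $\chi_t$ is the character of $\Q(\sqrt t)$, trivial if $t$ is a square.
\end{trans}

For $t=1$ this is Shimura's formula with $n=1$ and $A=N=D$, at the point $2D\tau$. For general $t$, apply that case to $\mat a{tb}{c/t}d$.

Jacobi's functions
\[
\vartheta_2(\tau)=\theta_{1/2,1}(\tau/2),\qquad
\vartheta_3(\tau)=\theta_{0,1}(\tau/2),\qquad
\vartheta_4(\tau)=\vartheta_3(\tau+1)
\]
have no zeros in the upper half-plane, and have orders $\frac18$, $0$, $0$. Up to constant multiples of $(c\tau+d)^{1/2}$ they are permuted by $\SL$, and the stabilizer of $\vartheta_2$ is $\Gamma_0(2)$.

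\section{A Space of Single Sums}\label{space}
Let $\Theta$ be the span of all the functions $\theta_{u,v}(\tau/2)$. Equivalently, $\Theta$ is spanned by the series $\sum\psi(m)q^{m^2/2}$, where $m$ runs over a rational arithmetic progression and $\psi$ is periodic. This space is stable under $\tau\mapsto\tau+1$. By Poisson summation,
\[
\theta_{u,v}\Bigl(-\frac1{2\tau}\Bigr)=\frac{\sqrt{-i\tau}}{v}\sum_{m\in v^{-1}\Z}e(um)\,q^{m^2/2}.
\]
Therefore
\begin{equation}\label{Thetastable}
\theta(\gamma\tau)\in(c\tau+d)^{1/2}\,\Theta\qquad(\theta\in\Theta,\ \gamma\in\SL).
\end{equation}

\begin{defn}
Let $\cV_0=\Theta/\vartheta_2+\Theta/\vartheta_3+\Theta/\vartheta_4$, and let $\cV$ be the span of all translates of members of $\cV_0$.
\end{defn}

\begin{prop}\label{stable}
$\cV$ is a $G$-stable subspace of $\cM$.
\end{prop}
\begin{proof}
By \eqref{Thetastable}, $\cV_0$ is stable under $\SL$. Hence its members are meromorphic at all cusps, and $\cV$ is $G$-stable. Replace $\tau$ by $2k^2\tau$ in $\theta_{u,v}(\tau/2)/\vartheta_i(\tau)$, where $k$ is a sufficiently divisible integer. The numerator and denominator become linear combinations of series $\theta_{h,D}(\tau)$ with $h\in\Z$ and a common integer $D$. By \eqref{shimura}, the quotient is then invariant under $\Gamma_1(4D^2)$. So $\cV_0\subset\cM$, and thus $\cV\subset\cM$.
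\end{proof}

\begin{prop}\label{single}
Every member of $\cV$ is a finite linear combination of single sums $q^cB(z;x)$ and $q^cC(z;x)$, where $c\in\Q$, $z$ is a monomial, and $x$ is a base.
\end{prop}
\begin{proof}
The span of these series is closed under translation, so it is enough to treat $\cV_0$. For $\alpha,\beta\in\Q$, \eqref{BC} gives
\begin{align*}
q^{2\alpha^2-1/8}B\bigl(e(\beta)q^{4\alpha};q\bigr)
&=\frac2{\vartheta_2(\tau)}\sum_{k\in\Z}e(\beta k)\,q^{(2k+2\alpha)^2/2},\\
q^{\alpha^2/2}C\bigl(-e(\beta)q^{\alpha+1/2};q^{1/2}\bigr)
&=\frac1{\vartheta_4(\tau)}\sum_{k\in\Z}e(\beta k)\,q^{(k+\alpha)^2/2}.
\end{align*}
Average over $\beta\in K^{-1}\Z/\Z$, where $K$ is a positive integer. This produces $2\theta_{2\alpha,2K}(\tau/2)/\vartheta_2$ and $\theta_{\alpha,K}(\tau/2)/\vartheta_4$. Every progression $u+v\Z$ is a finite disjoint union of progressions whose difference is an even integer. So all of $\Theta/\vartheta_2$ and $\Theta/\vartheta_4$ is obtained. Finally, $\Theta/\vartheta_3$ is the image of $\Theta/\vartheta_4$ under $\tau\mapsto\tau+1$.
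\end{proof}

The members of $\cV$ used below have as denominator a translate of
\[
\delta(\tau):=\theta_{1,2}(\tau)=\vartheta_2(8\tau)=2q+2q^9+2q^{25}+\cdots.
\]
For every positive integer $L$,
\begin{equation}\label{inV}
\frac{\theta_{u,v}(\tau)}{\delta(L^2\tau)}\in\cV,
\end{equation}
since this is the value of $\theta_{u/2L,\,v/2L}(\tau/2)/\vartheta_2(\tau)$ at $8L^2\tau$. The point of this denominator is that it concentrates the largest poles at few cusps.

\begin{lem}\label{orders}
Let $M$ be a positive integer, and let $F(\tau)=\theta(\tau)/\delta(M\tau)$, where $\theta$ is a translate of a member of $\Theta$. If $\gamma\in\SL$ and $16M\nmid c$, then $\ord(F\circ\gamma)\geq-M/4$. If moreover $M=1$, then $\ord(F\circ\gamma)\geq0$.
\end{lem}
\begin{proof}
By \eqref{factor} and \eqref{Thetastable}, $(c\tau+d)^{-1/2}\theta(\gamma\tau)$ is a translate of a member of $\Theta$, so its order is nonnegative. For the denominator, let $m=\gcd(8M,c)$ and write
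\[
\mat{8M}001\gamma=\gamma'\mat m*0{8M/m},\qquad\gamma'\in\SL.
\]
The lower left entry of $\gamma'$ is $c/m$. Thus $(c\tau+d)^{-1/2}\delta(M\gamma\tau)$ is a nonzero constant times $\vartheta_i(m^2\tau/8M+s)$ for some $s\in\Q$, and $i=2$ exactly when $c/m$ is even. Its order is $m^2/64M$ if $c/m$ is even, and $0$ otherwise.

If $c/m$ is even and $16M\nmid c$, then $m$ is a proper divisor of $8M$. So $m\leq4M$, and the order is at most $M/4$. When $M=1$, the quotient $c/m$ is even only if $16\mid c$.
\end{proof}

\section{Consequences of the Transformation Laws}\label{cons}
If $U$ and $U'$ are subspaces of $\cM$, then $UU'$ denotes the span of the products $ff'$ with $f\in U$ and $f'\in U'$.

\subsection{Polynomials in the modular invariant}
Let $\cJ$ be the span of $1$ and the translates of $j$. It is $G$-stable by \eqref{factor}.

\begin{prop}\label{jprop}
$\C[j]\subset\cJ\subset\cV$.
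\end{prop}
\begin{proof}
For $n\geq1$, the classical Hecke sum
\[
\sum_{ad=n}\ \sum_{b=0}^{d-1}j\Bigl(\frac{a\tau+b}d\Bigr)=q^{-n}+O(1)
\]
is a monic polynomial of degree $n$ in $j$. This gives the first inclusion.

Clearly $1\in\cV$. The function $H=\theta_{0,1}/\delta=\frac12q^{-1}+\cdots$ lies in $\cV$ by \eqref{inV}, and is invariant under $\Gamma_0(16)$ by \eqref{shimura}. By Lemma~\ref{orders} with $M=1$,
\[
\sum_{\gamma\in\Gamma_0(16)\backslash\SL}H\circ\gamma=\tfrac12q^{-1}+O(1).
\]
The left side lies in $\cV$ and is invariant under $\SL$, so it is $\frac12j$ plus a constant. Hence $j\in\cV$, and so $\cJ\subset\cV$.
\end{proof}

\subsection{Single sums with a prescribed largest pole}
Fix $N\geq3$. Orders of poles at the cusps of $\Gamma(N)$ will be measured in the local parameter $q^{1/N}$.

\begin{prop}\label{poles}
For each integer $s\geq1$ there is a function $F_s\in\cV\cap\cM_N$ with a pole of order exactly $s(N^2-1)$ at $\infty$, and with poles of smaller order, if any, at all other cusps of $\Gamma(N)$.
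\end{prop}
\begin{proof}
Put $M=sN$ and
\[
F(\tau)=\frac{\theta_{1,N}(s\tau/N)}{\delta(M\tau)}=\tfrac12q^{-\rho}+\cdots,
\qquad \rho=M-\frac sN=\frac{s(N^2-1)}N.
\]
This is the value at $s\tau/N$ of $\theta_{1,N}(\tau)/\delta(N^2\tau)$, so $F\in\cV$ by \eqref{inV}. I estimate $\ord(F\circ\gamma)$ for every $\gamma\in\SL$.

If $16M\nmid c$, then Lemma~\ref{orders} gives
\begin{equation}\label{far}
\ord(F\circ\gamma)\geq-M/4>-\rho.
\end{equation}

Now suppose that $16M\mid c$. Then $a$ is odd and prime to $N$. Choose an integer $k$ with $b\equiv ak\pmod N$. We have
\[
\frac sN\,\gamma\tau=\gamma_1\Bigl(\frac sN(\tau+k)\Bigr),
\qquad
\gamma_1=\begin{pmatrix}a&s(b-ak)/N\\ Nc/s&d-ck\end{pmatrix}\in\Gamma_0(16N^2).
\]
Apply \eqref{shimura}, with $t=1$ and the matrix $\gamma_1$, to $\theta_{1,N}(\tau)$ and to $\delta(N^2\tau)=\theta_{N,2N}(\tau)$. Since $a$ is odd, $\theta_{aN,2N}=\theta_{N,2N}$. The factors $J$ cancel, and we obtain
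\begin{equation}\label{near}
F(\gamma\tau)=\frac{\theta_{a,N}\bigl(s(\tau+k)/N\bigr)}{\delta(M\tau)}.
\end{equation}
The order of \eqref{near} is $-\rho$ if $a\equiv\pm1\pmod N$, and is greater than $-\rho$ otherwise.

Taking $k=0$ in \eqref{near} shows that $F$ is invariant under $\Gamma'=\Gamma(N)\cap\Gamma_0(16M)$. Define
\[
F_s=\sum_{\gamma\in\Gamma'\backslash\Gamma(N)}F\circ\gamma\ \in\ \cV\cap\cM_N.
\]
Every coset except the trivial one satisfies \eqref{far}, so $F_s=\frac12q^{-\rho}+\cdots$.

Let $\sigma\in\SL$ be such that $\sigma\infty$ is not $\Gamma(N)$-equivalent to $\infty$. For $\gamma\in\Gamma(N)$, the first column of $\gamma\sigma$ is not congruent to $\pm(1,0)$ modulo $N$. By \eqref{far} and \eqref{near}, every term of $F_s\circ\sigma$ has order greater than $-\rho$.
\end{proof}

\begin{cor}\label{ideal}
There is a nonzero polynomial $P$ such that $P(j)\cM_N\subset\cJ\cV$.
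\end{cor}
\begin{proof}
Let $\mathcal N=\C[j]\,(\cV\cap\cM_N)$. This is an $\SL$-stable $\C[j]$-submodule of $\cM_N$, and it lies in $\cJ\cV$.

Let $n\geq N^3$. Choose $s\in\{1,\dots,N\}$ with $s\equiv-n\pmod N$. Then $n=s(N^2-1)+kN$ for an integer $k\geq0$. The function $j$ has a pole of order $N$ at every cusp. So, for $\sigma\in\SL$, the function $j^k\cdot(F_s\circ\sigma^{-1})\in\mathcal N$ has a pole of order exactly $n$ at $\sigma\infty$, and smaller poles at the other cusps.

By subtracting multiples of these functions, any $f\in\cM_N$ can be reduced modulo $\mathcal N$ until all its poles have order less than $N^3$. Functions with such poles form a space of finite dimension. Hence $\cM_N/\mathcal N$ has finite dimension, and $P$ may be taken to be the characteristic polynomial of multiplication by $j$ on this quotient.
\end{proof}

\section{Double Sums for All Modular Functions}\label{proofs}
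\subsection{Hecke operators}
Let $N\geq3$, and let $\ell\equiv1\pmod N$ be prime. Let $\Delta_\ell$ be the set of integer matrices of determinant $\ell$ that are congruent to the identity modulo $N$. It is a finite union of cosets $\Gamma(N)\alpha$, and
\[
T_\ell f=\sum_{\alpha\in\Gamma(N)\backslash\Delta_\ell}f\circ\alpha
\]
maps $\cM_N$ to itself. Since $\Delta_\ell$ is stable under conjugation by $\SL$, the operator $T_\ell$ commutes with the action of $\SL$.

\begin{prop}\label{hecke}
Let $W$ be a subspace of $\cM_N$ that is stable under all these operators $T_\ell$. If $W$ contains $P(j)\cM_N$ for some nonzero polynomial $P$, then $W=\cM_N$.
\end{prop}
\begin{proof}
Let $W^\perp$ be the space of linear functionals on $\cM_N$ that vanish on $W$, and suppose that $W^\perp\neq0$. Let $\tau_1,\dots,\tau_m$ represent the zeros of $P(j)$ on $Y(N)$. A function that vanishes to high enough order at these points lies in $P(j)\cM_N$. So every $\mu\in W^\perp$ is a finite sum
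\begin{equation}\label{mu}
\mu(f)=\sum_{i,k}c_{i,k}f^{(k)}(\tau_i).
\end{equation}
By the Chinese remainder theorem, finitely many derivatives of $f\in\cM_N$ can be prescribed freely at any finite set of inequivalent points. Thus any functional that is a finite combination of derivatives at points has a well-defined support in $Y(N)$.

Define the \emph{height} of $\tau$ to be $\max_{\gamma\in\SL}\im\gamma\tau$. Among the finitely many points that occur in the support of some member of $W^\perp$, let $\tau_1$ have the greatest height, say $y$. Fix $\mu\in W^\perp$ with $\tau_1$ in its support. The hypotheses are preserved when $W$ is replaced by its image under an element of $\SL$, so we may assume that $\im\tau_1=y$.

The function $x\mapsto P(j(\tau_1-x))$ has finitely many zeros in $[0,1)$. By Dirichlet's theorem there is a prime $\ell\equiv1\pmod N$ such that none of $1/\ell,\dots,(\ell-1)/\ell$ is among them.

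\smallskip
\noindent\emph{Claim.} If $\beta\in\Delta_\ell$, $\tau_i$ is in the support of $\mu$, and $\beta\tau_i=\ell\tau_1$, then $i=1$ and $\beta=\mat\ell001$.

\smallskip
The greatest common divisor of the bottom row $(c,d)$ of $\beta$ is $1$ or $\ell$. If it were $\ell$, then
\[
\ell y=\im\beta\tau_i=\frac1\ell\cdot\frac{\im\tau_i}{|(c/\ell)\tau_i+d/\ell|^2}\leq\frac y\ell,
\]
which is false. So $\beta=\mat\ell b01\gamma$ with $\gamma\in\SL$ and $0\leq b<\ell$. Then $\gamma\tau_i=\tau_1-b/\ell$, so $P(j(\tau_1-b/\ell))=0$. By the choice of $\ell$, we have $b=0$. It follows that $\gamma\in\Gamma(N)$ and $\gamma\tau_i=\tau_1$. Thus $i=1$, and $\gamma$ is the identity because $\Gamma(N)$ acts freely. The claim is proved.

\smallskip
The functional $\mu\circ T_\ell$ lies in $W^\perp$. By \eqref{mu}, it is a combination of derivatives at the points $\alpha\tau_i$. By the claim, its part at the point $\ell\tau_1$ of $Y(N)$ is exactly
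\[
f\longmapsto\sum_kc_{1,k}\,\ell^kf^{(k)}(\ell\tau_1),
\]
which is not zero. So $\ell\tau_1$ is in the support of a member of $W^\perp$. Its height is at least $\ell y>y$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $f\in\cM_N$, where we may take $N\geq3$. The space $\cJ\cV$ is $G$-stable, so $W=\cJ\cV\cap\cM_N$ is stable under every $T_\ell$. By Corollary~\ref{ideal} and Proposition~\ref{hecke}, $W=\cM_N$. With Proposition~\ref{jprop}, this proves
\begin{equation}\label{VV}
\cM=\cJ\cV=\cV\cV.
\end{equation}
Proposition~\ref{single} now expresses $f$ as a finite linear combination of the series \eqref{double}.

These series have Fourier coefficients in the field $\Q^{\mathrm{ab}}$ of cyclotomic numbers. If $f$ does too, apply a $\Q^{\mathrm{ab}}$-linear projection $\C\to\Q^{\mathrm{ab}}$ to the identity, coefficient by coefficient. This makes the constants cyclotomic. \qed

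\begin{rem}
Let $\eta=q^{1/24}(q;q)_\infty$, and suppose that $f/\eta^{k}\in\cM$ for some integer $k$, so that $f$ has weight $k/2$. Since
\[
(q;q)_\infty=\sum_{n\geq0}\frac{(-1)^nq^{n(n+1)/2}}{(q;q)_n},\qquad
\frac1{(q;q)_\infty}=\sum_{n\geq0}\frac{q^{n^2}}{(q;q)_n^2},
\]
$f$ is a finite linear combination of sums with $|k|+2$ indices and Gaussian decay. So in every fixed weight the number of indices is bounded independently of the level.
\end{rem}

\subsection{Proof of Theorem~\ref{lists}}
(a) We may assume that $N\geq3$. Let $\mathcal O$ be the ring of modular functions invariant under $\Gamma_0(N)$. By Proposition~\ref{jprop}, the subring $R=\C[j(\tau),j(N\tau)]$ of $\mathcal O$ lies in $\cJ\cJ$. It is classical that $R$ and $\mathcal O$ have the same field of fractions. Both are finitely generated $\C[j]$-modules, so $P(j)\mathcal O\subset R$ for some nonzero polynomial $P$.

Let $\pi\colon\cM_N\to\mathcal O$ be the average over $\Gamma(N)\backslash\Gamma_0(N)$. It commutes with each $T_\ell$ and with multiplication by $j$. Hence
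\[
W=(\cJ\cJ\cap\mathcal O)\oplus\ker\pi
\]
satisfies the hypotheses of Proposition~\ref{hecke}. So $W=\cM_N$, that is, $\mathcal O\subset\cJ\cJ$. By Propositions~\ref{single} and~\ref{jprop}, the functions $1$ and $j$ are linear combinations of finitely many series $q^cB(z;x)$ and $q^cC(z;x)$. These series form the required list.

\medskip
(b) For $f\in\cM_N$, write $N=p^\nu N'$ with $p\nmid N'$, and choose $\gamma\in\SL$ with
\begin{equation}\label{signs}
\gamma\equiv-I\pmod{p^\nu},\qquad\gamma\equiv I\pmod{N'}.
\end{equation}
Put $\epsilon f=f\circ\gamma$. This does not depend on the choice of $N$ or $\gamma$. It defines an automorphism $\epsilon$ of $\cM$, and hence of its field of fractions, which fixes every member of $\mathcal F$.

The automorphism $\epsilon$ commutes with $G$. Indeed, let $g$ be an integer matrix of determinant $n>0$. If $\gamma$ satisfies \eqref{signs} for the level $nN$, then $g\gamma g^{-1}$ lies in $\SL$ and satisfies \eqref{signs} for the level $N$. Taking $N$ to be a level for both $f$ and $f\circ g$ gives $\epsilon(f\circ g)=(\epsilon f)\circ g$.

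Thus $\epsilon$ fixes every rational function of translates of members of $\mathcal F$. It remains to show that $\epsilon R_{p,i}=-R_{p,i}$. Put $h=p-2i$, which is odd. By the triple product identity,
\[
R_{p,i}(24p\tau)=
\frac{\theta_{h,4p}(3\tau)-\theta_{h+2p,4p}(3\tau)}
{\theta_{1,12}(p\tau)-\theta_{7,12}(p\tau)}.
\]
By \eqref{shimura}, this is invariant under a congruence subgroup, and it is meromorphic at the cusps by \eqref{factor} and \eqref{Thetastable}. Its denominator is $\eta(24p\tau)$, so it is a modular function.

Let $\gamma$ satisfy \eqref{signs} for a sufficiently divisible level. Then $a\equiv d\equiv-1\pmod p$ and $a\equiv d\equiv1\pmod{12}$. So $\chi_3(d)=1$, and $\chi_p(d)=\left(\frac{-1}p\right)=1$. By \eqref{shimura}, the denominator is multiplied by $J(\gamma,\tau)$. For the numerator, note that $-ah\equiv h+2p\pmod{4p}$ and $\theta_{-u,v}=\theta_{u,v}$. Its two terms are therefore interchanged, and it is multiplied by $-J(\gamma,\tau)$.

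So $\epsilon$ changes the sign of $R_{p,i}(24p\tau)$, and hence of $R_{p,i}$. The last assertion of (b) follows because there are infinitely many primes $p\equiv1\pmod4$. \qed

\section{Conclusion}\label{conc}
A finite catalog in the manner of Slater's must miss some of the Andrews-Gordon functions. With one free parameter in each of two classical identities, and the second index of summation used in~\cite{Sil}, nothing modular is missed.

The result has limits. It is an existence theorem: the number of double sums depends on the function, and I have given no formula for the constants. The summands involve signs and roots of unity, so the identities do not replace the manifestly positive multisums that lead to partition theorems.

I also do not know whether two indices are needed. Proposition~\ref{jprop} shows that single sums already give every polynomial in $j$. It would be very interesting to decide whether \eqref{VV} can be sharpened to $\cM=\cV$. If so, the single sums to which Bailey restricted himself would span every modular function.

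\end{document}
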